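\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\mainmechanism}{\textsc{Promoting-Testing-Selling Mechanism}}
\newcommand{\costsharing}{\textsc{Cost Sharing Mechanism}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Rev}{\mathrm{Rev}}

\begin{document}

\title{A Short and Tight Analysis of a Competitive Auction\\
for Markets with Positive Externalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a digital goods auction with positive externalities, the value of a buyer
grows with the set of buyers who receive the good. Gravin and Lu gave a
universally truthful mechanism for subadditive valuations, and proved that its
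expected revenue is at least $\calF^{(3)}/324$, where $\calF^{(3)}$ is the best
fixed price revenue from three or more winners. We give a shorter proof of
their theorem. It charges the revenue to the number of triples of optimal
winners that a random partition separates, so the only probability to be
computed is $(1/3)^3$. The Chernoff bound and the fourteen small cases of the
original proof disappear. The proof yields $\calF^{(3)}/162$ for the same
mechanism, and a market with three buyers shows that $162$ is its exact
competitive ratio.
\end{abstract}

\section{Introduction}

A good has positive externalities if each purchase makes it more valuable to
the other owners. Messengers and online games are familiar examples. Such goods
also cost almost nothing to copy, so a seller may profit from handing out some
copies for free in order to charge more for the others.

Gravin and Lu~\cite{GL} studied this situation as a problem of prior-free
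mechanism design. In their model the private information of a buyer is a
monotone subadditive function of the winning set, and a mechanism is compared
in the worst case with the best uniform price. They showed that no universally
truthful mechanism is competitive with the usual benchmark $\calF^{(2)}$, which
requires two winners. Their main theorem~\cite[Theorem~3.1]{GL} states that the
\mainmechanism\ is universally truthful and $324$-competitive with
$\calF^{(3)}$, which requires three.

The mechanism splits the buyers at random into three groups. Suppose that the
benchmark has $m$ winners, and that $\alpha,\beta,\gamma$ of them fall into the
respective groups. The proof in~\cite{GL} bounds the revenue in terms of
$\min\{\alpha,\beta,\gamma\}$, and must then estimate the expectation of this
minimum. That is done by a Chernoff bound, a numerical estimate and a union
bound when $m\ge 17$. The cases $3\le m\le 16$ are left to direct computation.

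Our contribution is to avoid the minimum altogether. We bound the revenue in
terms of the \emph{product} $\alpha\beta\gamma$. Like the minimum, the product
is symmetric in the three groups, which is what the argument needs. Unlike the
minimum, it counts triples, so its expectation is exactly $m(m-1)(m-2)/27$ by
linearity. We also replace the iterative construction that exploits
subadditivity in~\cite{GL} with the choice of one maximal set. The resulting
proof relies on no outside result, needs no threshold on $m$, and gives the
sharp constant $162$.

\subsection{Related Works}

The closest work is~\cite{GL}, and we know of no other proof of its main
theorem. The model and the mechanism are taken from that paper unchanged. So
are two ideas of the analysis: averaging over the six ways to label the groups,
and dividing the optimal winners of one group at half the optimal
price~\cite[Lemma~3.2]{GL}. Our proof of truthfulness also follows their
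reasoning. The product bound and the matching instance are what we add.

For competitive auctions without externalities see Goldberg et
al.~\cite{GHKSW}. The optimal ratio with respect to $\calF^{(2)}$ in that
setting, about $2.42$, was determined by Chen, Gravin and Lu~\cite{CGL}.
Estimating a revenue on one random group and extracting it from another is due
to Fiat et al.~\cite{FGHK}, whose analysis is the two-group ancestor of the
labeling argument. The extraction is a cost sharing procedure in the style of
Moulin and Shenker~\cite{MS}. Free copies as a marketing tool were studied by
Hartline, Mirrokni and Sundararajan~\cite{HMS}, and Bayesian auctions with
positive externalities by Haghpanah et al.~\cite{HIMM}.

\subsection*{Organization of the Paper}

Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:mechanism} describes
the mechanism and contains the whole proof of the main theorem.
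Section~\ref{sec:tight}, which that proof does not use, shows that the constant
is exact. Section~\ref{sec:discussion} collects two remarks and the questions
that remain.

\section{Preliminaries}
\label{sec:prelim}

A seller has unlimited copies of a good and faces a set $[n]$ of $n\ge 3$
agents. Agent $i$ has a private value $v_i(S)$ for the outcome in which exactly
the agents of $S\subseteq[n]$ get a copy. As in~\cite{GL}, the valuations
satisfy the following conditions.
\begin{enumerate}
\item $v_i(S)\ge 0$, with equality whenever $i\notin S$.
\item \emph{Monotonicity:} $v_i(S)\le v_i(R)$ if $S\subseteq R$.
\item \emph{Subadditivity:} $v_i(S\cup R)\le v_i(S)+v_i(R)$ if $i\in S\cap R$.
\end{enumerate}

\subsection{Mechanism Design}

Each agent reports a nonnegative function $b_i$, which may differ from $v_i$.
A mechanism selects a winning set $S$ and a payment for each winner. The
utility of a winner $i$ is $v_i(S)$ minus her payment, and the utility of a
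loser is zero. A deterministic mechanism is \emph{truthful} if, whatever the
others report, the bid $b_i=v_i$ maximizes the utility of $i$ and makes it
nonnegative. A randomized mechanism is \emph{universally truthful} if it is
truthful for every outcome of its random choices.

\subsection{Revenue Maximization and the Benchmark}

The revenue of a mechanism is the sum of the payments. We evaluate it on
truthful bids and compare it with the following quantity.

\begin{definition}
$\calF^{(3)}=\max\{\,p\,|S| \;:\; p\ge 0,\ S\subseteq[n],\ |S|\ge 3,\
v_i(S)\ge p \text{ for all } i\in S\,\}$.
\end{definition}

A mechanism is \emph{$\lambda$-competitive} if its expected revenue is at least
$\calF^{(3)}/\lambda$ in every market. We also need the best fixed price
revenue from one group when another group already owns the good.

\begin{definition}
For disjoint sets $X,Y\subseteq[n]$, let
\[
r_Y(X)=\max\{\,q\,|T| \;:\; q\ge 0,\ T\subseteq X,\
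b_i(Y\cup T)\ge q \text{ for all } i\in T\,\}.
\]
\end{definition}

Note that $r_Y(X)$ depends only on the bids of the agents in $X$.

\section{Competitive Mechanism}
\label{sec:mechanism}

We recall the mechanism of Gravin and Lu.

\begin{center}
\fbox{\parbox{6in}{\smallskip\mainmechanism
\begin{enumerate}
\item Assign the agents to groups $A$, $B$, $C$, independently and uniformly at
      random.
\item Compute the target $r(C)=\max\{r_A(C),\,r_B(C)\}$.
\item Give a free copy to each agent of $A$, and no copy to any agent of $C$.
\item Run the \costsharing\ on $B$ with target $r=r(C)$.
\end{enumerate}}}
\end{center}

Thus $A$ promotes the good, $C$ tests the market, and $B$ is asked to pay. The
last step looks for agents of $B$ who are willing to share the target equally.

\begin{center}
\fbox{\parbox{6in}{\smallskip\costsharing
\begin{enumerate}
\item Start with $S=B$.
\item While some $i\in S$ has $|S|\cdot b_i(A\cup S)<r$, delete all such agents
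      from $S$ at once.
\item Sell a copy to each remaining agent, if there is any, at price $r/|S|$.
\end{enumerate}}}
\end{center}

Write $\Rev(A,B,C)$ for the revenue on a given partition under truthful bids.

\begin{lemma}\label{lem:truth}
The \mainmechanism\ is universally truthful. Moreover, $\Rev(A,B,C)=r(C)$ if
$r_A(B)\ge r(C)$, and $\Rev(A,B,C)=0$ otherwise.
\end{lemma}

\begin{proof}
Fix the partition. Both claims come from the fact that $|S|\cdot v_i(A\cup S)$
is monotone in $S$.

The bids of $A$ are never read and the agents of $C$ never win, and neither
group pays. So let $i\in B$ and fix the other bids, which determine $r$. If $i$
were exempt from deletion, cost sharing would pass through sets
$S_0\supseteq\dots\supseteq S_t$ that do not depend on $b_i$. The real run
follows this sequence unless $i$ is deleted. Hence $i$ either loses, or pays
$r/|S_t|$ with winning set $A\cup S_t$. Bidding truthfully, she wins if and
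only if $|S_j|\cdot v_i(A\cup S_j)\ge r$ for all $j$. By monotonicity this is
equivalent to $v_i(A\cup S_t)\ge r/|S_t|$, so she gets the better of her two
outcomes.

For the second claim we may assume $r>0$. The revenue is $r$ if the final set
is nonempty, and $0$ otherwise. A nonempty final set shows that $r_A(B)\ge r$.
Conversely, if $r_A(B)\ge r$, then some nonempty $T\subseteq B$ has
$|T|\cdot v_i(A\cup T)\ge r$ for all $i\in T$. By monotonicity no member of $T$
is deleted in a round that starts with $S\supseteq T$, so $T$ survives.
\end{proof}

From now on all bids are truthful.

\begin{theorem}\label{thm:main}
The \mainmechanism\ is universally truthful, and its expected revenue is at
least $\calF^{(3)}/162$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:truth}, only the revenue bound remains. Let the set $S^*$ and
the price $p$ attain $\calF^{(3)}=pm$, where $m=|S^*|\ge 3$. Let
$\alpha,\beta,\gamma$ be the numbers of agents of $S^*$ in $A,B,C$, and put
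\[
\Phi=\frac{p\cdot\alpha\beta\gamma}{(m-1)(m-2)}.
\]

\begin{lemma}\label{lem:product}
Every partition satisfies $r(C)\ge\Phi$.
\end{lemma}

\begin{proof}
Choose a maximal, possibly empty, set $T\subseteq S^*\cap C$ such that
$v_i(A\cup T)\ge p/2$ for all $i\in T$. Let $W=(S^*\cap C)\setminus T$ and take
$i\in W$. Adding $i$ to $T$ lowers nobody's value, so maximality forces
$v_i(A\cup T\cup\{i\})<p/2$. The sets $A\cup T\cup\{i\}$ and $B\cup W$ both
contain $i$, and together they cover $S^*$. Since $v_i(S^*)\ge p$, monotonicity
and subadditivity give $v_i(B\cup W)>p/2$. Thus $r_A(C)\ge |T|\,p/2$ and
$r_B(C)\ge |W|\,p/2$. As $|T|+|W|=\gamma$, we get
$r(C)\ge\lceil\gamma/2\rceil\,p/2$.

It remains to check that
\begin{equation}\label{eq:product}
2\alpha\beta\gamma\le\lceil\gamma/2\rceil\,(m-1)(m-2).
\end{equation}
Since $4\alpha\beta\le(\alpha+\beta)^2$, the left side is at most
$\frac{\gamma}{2}(m-\gamma)^2$. This is enough unless $\gamma=1$, and in that
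case we use $\frac12(m-1)\le m-2$.
\end{proof}

Given three groups, label them so that $r_A(B)$ is as large as possible. Then
$r_A(B)$ is at least both $r_A(C)$ and $r_B(C)$, so by
Lemmas~\ref{lem:truth} and~\ref{lem:product} this labeling earns
$r(C)\ge\Phi$. The value of $\Phi$ does not depend on the labeling, and hence
\[
\sum_{\pi}\Rev\bigl(\pi(A,B,C)\bigr)\ge\Phi,
\]
where $\pi$ runs over the six permutations of the labels. Each $\pi(A,B,C)$ has
the same distribution as $(A,B,C)$, so $6\,\E[\Rev]\ge\E[\Phi]$.

Finally, $\alpha\beta\gamma$ counts the ordered triples of distinct agents of
$S^*$ that lie in $A\times B\times C$. There are $m(m-1)(m-2)$ ordered triples,
and each lies there with probability $1/27$. Therefore
\[
\E[\Rev]\ge\frac{\E[\Phi]}{6}=\frac{pm}{6\cdot 27}=\frac{\calF^{(3)}}{162}.
\qedhere
\]
\end{proof}

\begin{remark}
The estimate $\E[\min\{\alpha,\beta,\gamma\}]\ge 2m/27$
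of~\cite[Lemma~3.3]{GL} is not used above, but it follows for all $m\ge3$ at
once. Apply~\eqref{eq:product} with the smallest count in the role of $\gamma$
and take expectations. This gives the stronger bound
$\E\bigl[\lceil\min\{\alpha,\beta,\gamma\}/2\rceil\bigr]\ge 2m/27$.
\end{remark}

\section{A Matching Instance}
\label{sec:tight}

Here we show that the analysis loses nothing in the worst case.

\begin{theorem}\label{thm:tight}
The \mainmechanism\ is not $\lambda$-competitive for any $\lambda<162$.
\end{theorem}

\begin{proof}
Place agents $1,2,3$ on a cycle, with $i-1$ and $i+1$ denoting the neighbors
of $i$. For $0<\epsilon\le 1/3$ let
\[
v_i(\{i\})=0,\qquad v_i(\{i,i+1\})=1-\epsilon,\qquad
v_i(\{i-1,i\})=1+i\epsilon,\qquad v_i([3])=2,
\]
and let $v_i(S)=0$ if $i\notin S$. These valuations are monotone. They are
subadditive because $(1-\epsilon)+(1+i\epsilon)\ge 2$. Clearly $\calF^{(3)}=6$.

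By Lemma~\ref{lem:truth}, a partition earns something only if
$r_A(B)\ge r(C)>0$. In particular, $B$ and $C$ must be nonempty.
\begin{itemize}
\item If $A=\emptyset$ and $|B|=1$, then $r_A(B)=0$.
\item If $A=\emptyset$ and $|B|=2$, then $r_A(B)=2(1-\epsilon)<2=r_B(C)$.
\item Otherwise all groups are singletons, say $B=\{i\}$ and $C=\{k\}$, and
      $r(C)=1+k\epsilon$. The condition $r_A(B)\ge r(C)$ then requires
      $A=\{i-1\}$ and $i\ge k$. So $k$ follows $i$ on the cycle, which leaves
      only $i=3$, $k=1$.
\end{itemize}
Thus exactly one of the $27$ partitions earns anything, and it earns
$1+\epsilon$. The ratio of the benchmark to the expected revenue is
$162/(1+\epsilon)$, and $\epsilon$ can be arbitrarily small.
\end{proof}

\section{Discussion and Open Problems}
\label{sec:discussion}

Two further features of the mechanism are easy to verify.

\begin{enumerate}
\item \textbf{Relaxed subadditivity.} Gravin and Lu remark that it suffices to
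have $v_i(S\cup R)\le L\,(v_i(S)+v_i(R))$ for a constant $L\ge1$. Our proof
uses subadditivity once, in Lemma~\ref{lem:product}. Replacing $p/2$ by
$p/(2L)$ there, and $\Phi$ by $\Phi/L$, gives the ratio $162L$.

\item \textbf{Value queries.} For monotone bids, $r_Y(X)$ can be found as
follows. Start with $S=X$. While $S$ is nonempty, record
$|S|\cdot\min_{i\in S}b_i(Y\cup S)$ and delete an agent attaining the minimum.
Every record is a feasible revenue. If $(q,T)$ is optimal and
$T\neq\emptyset$, the record made when the first member of $T$ is deleted is
at least $q|T|$. So the whole mechanism needs only $O(n^2)$ value queries.
\end{enumerate}

We end with two questions.

\begin{enumerate}
\item Theorem~\ref{thm:tight} concerns one mechanism. What is the best ratio
with respect to $\calF^{(3)}$ over all universally truthful mechanisms?

\item Without externalities, the attainable ratios are characterized for all
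monotone benchmarks~\cite{CGL}. Is there a similar characterization when the
valuations depend on the winning set?
\end{enumerate}

\end{document}
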